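\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alex}{\operatorname{Alex}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Symmetries of finite quandles and biquandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quandle, biquandle, Hayashi's conjecture, automorphism, quandle ring, Yang--Baxter equation}
\subjclass[2020]{57K12, 20N05, 20B25, 16T25}

\begin{abstract}
Hayashi conjectured that the order $N$ of a right translation of a finite connected quandle equals the length $L$ of its longest cycle. We disprove the conjecture and find the bounds that replace it. For latin quandles $N\le L^{3/2}$, and the exponent is optimal. For connected quandles the largest possible value of $\log N$ has order of magnitude $\sqrt L$. We then prove that every group is the automorphism group of a biquandle whose associated quandle is trivial, and that every finite group occurs for biquandles of all large orders. This solves a problem of Bardakov, Nasybullov and Singh. Finally, we determine the idempotents of the integral quandle ring of every finite latin Alexander quandle. There may be infinitely many, contrary to a conjecture of Elhamdadi, Nunez, Singh and Swain.
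\end{abstract}

\maketitle

\section{Introduction}

A quandle is a set with a binary operation in which right multiplication by each element is an automorphism fixing that element. Joyce \cite{Joy} and Matveev \cite{Mat} attached a quandle to every knot, and finite connected quandles are the natural sets of colors for knot diagrams. The right translations of a connected quandle are conjugate, so their common cycle type is an invariant, called the profile. Hayashi \cite{Hay} conjectured that in a finite connected quandle the length of every cycle divides the length of the longest one. This was confirmed for profiles with few cycles \cite{LL,Wat}, and for primitive quandles and conjugacy classes of symmetric and alternating groups \cite{Kay}. Restrictions on profiles in the same direction were found in \cite{Reh}.

Biquandles \cite{FJK} have two operations. They color virtual knots and give set-theoretic solutions of the Yang--Baxter equation. Horvat \cite{Hor} showed that a biquandle amounts to a quandle with a suitable family of automorphisms. Bardakov, Nasybullov and Singh \cite{BNS} used this description to build many biquandles and to compute their automorphism groups. They pointed out that the translations of a biquandle need not be automorphisms, and asked whether every sufficiently large biquandle nevertheless has a non-trivial automorphism \cite[Section 5.2]{BNS}. They expected a negative answer. Recently Militaru \cite{Mil} realized all groups as automorphism groups of set-theoretic solutions of the Yang--Baxter equation, a class much wider than that of biquandles.

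A quandle may also acquire symmetries after linearization. Quandle rings were introduced by Bardakov, Passi and Singh, who began the study of their idempotents and automorphisms \cite{BPS1,BPS2}. Each element of the quandle is an idempotent of the ring. Elhamdadi, Nunez, Singh and Swain \cite{ENSS} conjectured that the integral ring of a finite latin quandle has no other non-zero idempotents. This is an analogue of Kaplansky's conjecture for group rings.

The aim of this paper is to settle these three questions. Both conjectures are false, and we know of no earlier counterexample to either. In each case we also prove a general statement which takes the place of the conjecture.

The paper is arranged in the following way. Section \ref{prelim} fixes the notation. In Section \ref{cycles} we construct a latin quandle whose cycle lengths are $1$, $2$, $210$, $330$, $462$ and $770$ (Example \ref{counter}). We prove the optimal inequality between the order of a translation and its longest cycle for latin quandles (Theorem \ref{latin}). For connected quandles we show that the order can be exponential in the square root of the longest cycle, and no larger (Theorem \ref{connected}). The constant in this exponent is determined only up to a factor $\sqrt2$. In Section \ref{biq} we attach to a graph a biquandle with the same automorphism group (Proposition \ref{graph}) and deduce that all groups occur (Theorem \ref{frucht}). Section \ref{rings} describes the idempotents in the rings of finite latin Alexander quandles (Theorem \ref{idem}). For prime orders the answer is given by Dirichlet characters (Corollary \ref{prime}). Some problems that we leave open are stated along the way.

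\section{Quandles and biquandles}\label{prelim}

\subsection{Quandles}
A \emph{quandle} is a non-empty set $Q$ with an operation $*$ such that $x*x=x$, every map $S_y\colon x\mapsto x*y$ is bijective, and
\[
(x*y)*z=(x*z)*(y*z)
\]
for all $x,y,z\in Q$. Thus each $S_y$ is an automorphism of $Q$. The quandle is \emph{connected} if these automorphisms generate a transitive group. It is \emph{latin} if every map $y\mapsto x*y$ is bijective, and then it is connected. It is \emph{trivial} if $x*y=x$ for all $x,y$. The trivial quandle with $n$ elements is denoted by $T_n$.

A non-empty subset of a finite quandle which is closed under $*$ is a subquandle. An example is the fixed set of a power of $S_y$. If $P$ is a subquandle of a finite latin quandle, then the injective maps $x\mapsto x*p$ and $y\mapsto p*y$ permute $P$ for each $p\in P$. Hence
\begin{equation}\label{twothree}
\text{if two of the elements }x,\ y,\ x*y\text{ lie in }P,\text{ then so does the third.}
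\end{equation}

\begin{example}
A conjugacy class of a group is a quandle under $x*y=y^{-1}xy$.
\end{example}

\begin{example}
Let $t$ be an automorphism of an abelian group $A$. The \emph{Alexander quandle} $\Alex(A,t)$ is $A$ with the operation $x*y=tx+(1-t)y$. It is latin if and only if $1-t$ is invertible.
\end{example}

Let $Q$ be a finite connected quandle. Since $S_{x*y}=S_yS_xS_y^{-1}$, all the maps $S_x$ are conjugate. We write $N(Q)$ for their order and $L(Q)$ for the length of their longest cycle. Hayashi's conjecture says that $N(Q)=L(Q)$.

\subsection{Biquandles}
A \emph{biquandle} is a set $X$ with two operations $\underline*$ and $\overline*$ such that $x\underline*x=x\overline*x$, the maps $x\mapsto x\underline*y$, $x\mapsto x\overline*y$ and $(x,y)\mapsto(y\overline*x,x\underline*y)$ are bijective, and
\begin{align*}
(x\underline*y)\underline*(z\underline*y)&=(x\underline*z)\underline*(y\overline*z),\\
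(x\underline*y)\overline*(z\underline*y)&=(x\overline*z)\underline*(y\overline*z),\\
(x\overline*y)\overline*(z\overline*y)&=(x\overline*z)\overline*(y\underline*z).
\end{align*}
Its \emph{associated quandle} has the operation $(x\underline*y)\overline*^{-1}y$, so it is trivial when the two operations coincide.

A \emph{biquandle structure} on the trivial quandle $X$ is a family of permutations $\beta_x$ of $X$, indexed by $x\in X$, such that the map $x\mapsto\beta_x(x)$ is bijective and
\begin{equation}\label{struct}
\beta_{\beta_y(x)}\beta_y=\beta_{\beta_x(y)}\beta_x\qquad\text{for all }x,y\in X.
\end{equation}
By \cite[Theorem 3.2]{Hor}, the operations $x\underline*y=x\overline*y=\beta_y(x)$ then make $X$ a biquandle. These are the non-degenerate cycle sets of Rump \cite{Rum}, and they correspond to the non-degenerate involutive solutions of the Yang--Baxter equation. The automorphisms of this biquandle are the permutations $\alpha$ of $X$ with
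\begin{equation}\label{aut}
\alpha\beta_x=\beta_{\alpha(x)}\alpha\qquad\text{for all }x\in X.
\end{equation}

\section{Cycles of inner automorphisms}\label{cycles}

Let $Q$ be a finite connected quandle, $S$ one of its right translations, and $N=N(Q)$. Denote by $\ell(y)$ the length of the cycle of $S$ through $y$. For a prime $p$ dividing $N$, let $N_p$ be the largest power of $p$ dividing $N$, and let $Q_p$ be the fixed set of $S^{N/p}$. This is a proper subquandle, and
\begin{equation}\label{Qp}
y\notin Q_p\quad\Longleftrightarrow\quad N_p\text{ divides }\ell(y).
\end{equation}
So Hayashi's conjecture fails for $Q$ exactly when the subquandles $Q_p$ cover $Q$. We produce such coverings in two ways.

\subsection{Latin quandles}
Define functions $\mu,\tau\colon\F_3\to\Z$ by
\[
\mu(0)=2,\quad \mu(1)=\mu(2)=-1,\qquad \tau(1)=1,\quad \tau(0)=\tau(2)=0.
\]
Let $\phi_1,\dots,\phi_k$ be non-zero linear functionals on $\F_3^m$, and let $p_1,\dots,p_k$ be distinct odd primes. On the set $\F_3^m\times\Z_{p_1}\times\dots\times\Z_{p_k}$ put $(x,a)*(y,b)=(-x-y,c)$, where
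\begin{equation}\label{galkin}
c_i=-a_i+\mu\bigl(\phi_i(x-y)\bigr)b_i+\tau\bigl(\phi_i(x-y)\bigr).
\end{equation}
For $m=k=1$ this is a Galkin quandle \cite{Gal,CEHSY}. What is new here is that several Galkin quandles are placed over different quotients of one affine space.

\begin{proposition}\label{construction}
Formula \eqref{galkin} defines a latin quandle. If $x\ne0$, then the cycle of $S_{(0,0)}$ through $(x,a)$ has length
\[
2\prod_{i\,:\,\phi_i(x)\ne0}p_i .
\]
The remaining cycles have lengths $1$ and $2$.
\end{proposition}

\begin{proof}
The operation is idempotent because $\mu(0)=2$ and $\tau(0)=0$. The right translations are clearly bijective. So are the left ones, since $2$ and $-1$ are invertible modulo each $p_i$.

We check distributivity for the elements $(x,a)$, $(y,b)$, $(z,c)$. Both sides have first coordinate $x+y-z$. Put $u=\phi_i(x-z)$ and $v=\phi_i(y-z)$, so that $\phi_i(x+y+z)=u+v$. The $i$-th coordinates of the left and right sides are
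\begin{gather*}
a_i-\mu(u-v)b_i-\tau(u-v)+\mu(-u-v)c_i+\tau(-u-v),\\
a_i-\mu(u)c_i-\tau(u)+\mu(v-u)\bigl(-b_i+\mu(v)c_i+\tau(v)\bigr)+\tau(v-u).
\end{gather*}
As $\mu$ is even, it suffices to verify that
\begin{gather*}
\mu(u+v)+\mu(u)=\mu(u-v)\mu(v),\\
\tau(-u-v)+\tau(u)-\tau(u-v)-\tau(v-u)=\mu(u-v)\tau(v).
\end{gather*}
The first equality is obvious for $v=0$. For $v\neq0$ it says that the three values of $\mu$ add up to zero. The second is obvious for $u=v$. For $u\ne v$ we have $\{u,v,-u-v\}=\F_3$ and $\{u-v,v-u\}=\{1,2\}$, so both of its sides equal $-\tau(v)$.

Now let $S=S_{(0,0)}$. It changes the sign of $x$ and replaces $a_i$ by $-a_i+\tau(\phi_i(x))$. Hence $S^2$ fixes $x$ and adds $\tau(-\phi_i(x))-\tau(\phi_i(x))$ to $a_i$. This number is $0$ if $\phi_i(x)=0$, and $\pm1$ otherwise. For $x\neq 0$ the cycle through $(x,a)$ has even length, and the formula follows. For $x=0$ we have $S(0,a)=(0,-a)$.
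\end{proof}

\begin{example}\label{counter}
Take $m=2$, the functionals $x_1$, $x_2$, $x_1+x_2$, $x_1-x_2$, and the primes $3,5,7,11$. Each non-zero vector of $\F_3^2$ is annihilated by exactly one of the functionals. We obtain a latin quandle with $10395$ elements and cycle lengths
\[
1,\quad 2,\quad 210,\quad 330,\quad 462,\quad 770 .
\]
Here $L=770$ and $N=2310$. Thus Hayashi's conjecture is false.
\end{example}

To see how far a latin quandle can be from satisfying the conjecture, we bound the size of its subquandles.

\begin{lemma}\label{third}
A proper subquandle $P$ of a finite latin quandle $Q$ has at most $|Q|/3$ elements.
\end{lemma}

\begin{proof}
Choose $a\notin P$ and $p\in P$. The set $P'=S_a(P)$ is a subquandle with $|P|$ elements, and it is disjoint from $P$ by \eqref{twothree}. The set $p*P'$ also has $|P|$ elements. Applying \eqref{twothree} to $P$ and to $P'$, we see that it meets neither of them.
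\end{proof}

\begin{theorem}\label{latin}
Every finite latin quandle $Q$ satisfies $N(Q)\le L(Q)^{3/2}$. For every $\theta<3/2$ there is a finite latin quandle $Q$ with $N(Q)>L(Q)^{\theta}$.
\end{theorem}

\begin{proof}
By \eqref{Qp} and Lemma \ref{third},
\[
\log L(Q)\ge\frac1{|Q|}\sum_{y\in Q}\log\ell(y)\ge\sum_{p\mid N}\Bigl(1-\frac{|Q_p|}{|Q|}\Bigr)\log N_p\ge\frac23\log N .
\]

For the second assertion put $k=(3^m-1)/2$, and choose $m$ so large that $k>\theta\,3^{m-1}$. Take one functional from each pair $\pm\phi$ of non-zero functionals on $\F_3^m$. At every non-zero vector exactly $3^{m-1}$ of these $k$ functionals are non-zero. If $r$ is large, we can choose $k$ odd primes between $r$ and $2r$. The quandle of Proposition \ref{construction} then satisfies
\[
N(Q)>r^k,\qquad L(Q)\le2(2r)^{3^{m-1}}.
\]
Hence $N(Q)>L(Q)^\theta$ for all large $r$.
\end{proof}

\subsection{Connected quandles}
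A subquandle of a connected quandle may contain almost all of its elements, and the behavior is then quite different. The next lemma is known (see \cite{Reh}); we include its short proof.

\begin{lemma}\label{two}
A finite connected quandle is not a union of two proper subquandles.
\end{lemma}

\begin{proof}
Let $Q=P_1\cup P_2$ with $P_1\ne Q$. Let $R\subseteq P_2$ be the subquandle generated by $Q\setminus P_1$. If $y\in P_1$, then the automorphism $S_y$ permutes these generators, so it preserves $R$. If $y\notin P_1$, then $y\in R$, and again $S_y$ preserves $R$. By connectedness $R=Q$, and so $P_2=Q$.
\end{proof}

\begin{theorem}\label{connected}
Let $M(\ell)$ be the largest value of $N(Q)$ over all finite connected quandles $Q$ with $L(Q)\le\ell$. Then, as $\ell\to\infty$,
\[
\Bigl(\frac1{\sqrt2}-o(1)\Bigr)\sqrt\ell\ \le\ \log M(\ell)\ \le\ (1+o(1))\sqrt\ell .
\]
In particular, $N(Q)$ is not bounded by any polynomial in $L(Q)$.
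\end{theorem}

\begin{proof}
Let $L(Q)\le\ell$. If $p$ and $q$ are distinct prime divisors of $N$, then by Lemma \ref{two} there is an element outside $Q_p\cup Q_q$. By \eqref{Qp} this gives $N_pN_q\le\ell$. So the largest of the numbers $N_p$ is at most $\ell$, and all the others are at most $\sqrt\ell$. Therefore
\[
N\le \ell\cdot\operatorname{lcm}\bigl(1,2,\dots,\lfloor\sqrt\ell\rfloor\bigr),
\]
and the upper bound follows from the prime number theorem.

For the lower bound, let $p_1,\dots,p_k$ be the odd primes not exceeding $\sqrt{\ell/2}$. Put $n=k+2$ and $p_{k+1}=p_{k+2}=1$. Let $A$ be the cyclic group of order $p_1\cdots p_k$, and let $G=A^n\rtimes\Sigma_n$, where the symmetric group $\Sigma_n$ permutes the factors. For $i\le k$ choose an element $a_i$ of order $p_i$ in the $i$-th factor. Put
\[
h=(k+1,\,k+2)\in\Sigma_n,\qquad c=a_1\cdots a_kh ,
\]
and let $Q$ be the conjugacy class of $c$ in $G$.

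We first show that $Q$ is connected. The subgroup $H=\langle Q\rangle$ is normal in $G$. Every transposition is the image of an element of $Q$, so $H$ maps onto $\Sigma_n$. The group $H$ contains the commutators of elements of $Q$ with elements of $A^n$, and these generate the subgroup of vectors in $A^n$ with coordinate sum zero. Hence $G=A_1H$, where $A_1$ is the first factor of $A^n$. Since $A_1$ centralizes $c$, the group $H$ is transitive on $Q$.

The elements $a_1,\dots,a_k,h$ commute and have pairwise coprime orders, so each of them is a power of $c$. Suppose that $y\in Q$ maps to the transposition $(i,j)$. Then $y$ commutes with $a_r$ if and only if $r\notin\{i,j\}$. In particular $y$ commutes with $c^{2p_ip_j}$, and therefore $L(Q)\le\ell$. Also every $a_r$ acts non-trivially on $Q$, so $p_1\cdots p_k$ divides $N(Q)$. By the prime number theorem, $\log(p_1\cdots p_k)\sim\sqrt{\ell/2}$.
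\end{proof}

\begin{problem}
Does $\log M(\ell)/\sqrt\ell$ tend to $1/\sqrt2$?
\end{problem}

\section{Automorphisms of biquandles}\label{biq}

We begin with a biquandle on six points without symmetries, and then let it act on points attached to a graph. Write $\F_4=\{0,1,\omega,\omega^2\}$ and $\bar z=z^2$. Let $X_0=\F_4\sqcup\{+,-\}$. For $y,z\in\F_4$ and $\varepsilon,\delta\in\{+,-\}$, with the signs read as $\pm1$ in exponents, put
\begin{equation}\label{six}
\beta_y(z)=\bar z+\omega^2\bar y,\qquad\beta_y(\delta)=-\delta,\qquad\beta_\varepsilon(z)=\omega^{\varepsilon}z,\qquad\beta_\varepsilon(\delta)=\delta .
\end{equation}
The first formula alone gives one of the irretractable solutions of size four from \cite{ESS}.

\begin{lemma}\label{rigid}
Formulas \eqref{six} define a biquandle structure on the trivial quandle $X_0$. The resulting biquandle has no non-trivial automorphisms.
\end{lemma}

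\begin{proof}
We have $\beta_y(y)=\omega\bar y$ and $\beta_\varepsilon(\varepsilon)=\varepsilon$, so the map $x\mapsto\beta_x(x)$ is bijective. There are three cases in \eqref{struct}.

\textit{Case 1}: $x,y\in\F_4$. Both sides fix the signs and send $z\in\F_4$ to $z+\omega^2(x+y)$.

\textit{Case 2}: $x=\varepsilon$ and $y\in\F_4$. Both sides exchange the signs and send $z\in\F_4$ to $\omega^{-\varepsilon}(\bar z+\omega^2\bar y)$.

\textit{Case 3}: $x$ and $y$ are signs. Then \eqref{struct} says that $\beta_x$ and $\beta_y$ commute, which is clear.

Let $\alpha$ be an automorphism. The signs are the only points $x$ for which $\beta_x$ has order $3$, so $\alpha$ preserves $\F_4$. The only point of $\F_4$ fixed by $\beta_\pm$ is $0$, so $\alpha(0)=0$. By \eqref{aut}, $\alpha$ commutes with $\beta_0$, whose fixed points are $0$ and $1$. Hence $\alpha$ fixes $1$, and then it fixes $\beta_1(0)=\omega^2$. So $\alpha$ is the identity on $\F_4$. Since $\beta_+$ and $\beta_-$ differ on $\F_4$, it fixes the signs too.
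\end{proof}

Let $\Gamma=(V,E)$ be a simple graph, possibly infinite, without isolated vertices. Put
\[
X(\Gamma)=X_0\sqcup(\F_4^\times\times V)\sqcup(\F_4\times E).
\]
We call the elements of the last two parts \emph{vertex points} and \emph{edge points}. For $x\in X_0$, the map $\beta_x$ is affine over $\F_2$ on $\F_4$. Denote its linear part by $\lambda_x$. Thus $\lambda_y(z)=\bar z$ for $y\in\F_4$, and $\lambda_\varepsilon(z)=\omega^\varepsilon z$. Define permutations of $X(\Gamma)$ as follows.
\begin{enumerate}
\item For $x\in X_0$, the map $\beta_x$ is given by \eqref{six} on $X_0$. On vertex points and edge points it applies $\lambda_x$ to the first coordinate.
\item For a vertex point $(u,v)$, the map $\beta_{(u,v)}$ sends the edge point $(w,e)$ to $(w+u,e)$ whenever $v\in e$, and fixes all other points.
\item For an edge point $(w,e)$, the map $\beta_{(w,e)}$ is the identity.
\end{enumerate}

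\begin{proposition}\label{graph}
These permutations form a biquandle structure on the trivial quandle $X(\Gamma)$. The automorphism group of the resulting biquandle is isomorphic to $\Aut(\Gamma)$.
\end{proposition}

\begin{proof}
The map $x\mapsto\beta_x(x)$ permutes $X_0$ and fixes all other points. We check \eqref{struct}.

\textit{Case 1}: $x,y\in X_0$. The equality holds on $X_0$ by Lemma \ref{rigid}. Taking linear parts gives it on the remaining points.

\textit{Case 2}: $x\in X_0$ and $y=(u,v)$ is a vertex point. The equality reads $\beta_x\beta_{(u,v)}=\beta_{(\lambda_xu,v)}\beta_x$, which holds because $\lambda_x$ is additive.

\textit{Case 3}: $x$ and $y$ are vertex points. Then $\beta_x$ and $\beta_y$ commute and fix both $x$ and $y$.

\textit{Case 4}: $y$ is an edge point. Then so is $\beta_x(y)$, and both sides equal $\beta_x$.

Each automorphism of $\Gamma$ acts on the second coordinates, and this embeds $\Aut(\Gamma)$ in the automorphism group of the biquandle. Conversely, let $\alpha$ be an automorphism of the biquandle. Edge points are the points $x$ with $\beta_x=\mathrm{id}$, since $\Gamma$ has no isolated vertices. Among the other points, vertex points are those for which $\beta_x$ moves only edge points. So $\alpha$ preserves the three parts of $X(\Gamma)$. By Lemma \ref{rigid} it fixes $X_0$ pointwise.

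Therefore $\alpha$ commutes with $\beta_0$ and $\beta_+$. The maps $\lambda_0$ and $\lambda_+$ generate the symmetric group on $\F_4^\times$, in which the four elements of $\F_4$ have distinct stabilizers. It follows that $\alpha$ preserves first coordinates and permutes the orbits of this group. Thus there are permutations $\pi$ of $V$ and $\pi',\pi''$ of $E$ such that, for $u\neq0$,
\[
\alpha(u,v)=(u,\pi v),\qquad\alpha(u,e)=(u,\pi'e),\qquad\alpha(0,e)=(0,\pi''e).
\]
If $v\in e$, then $\beta_{(u,v)}(0,e)=(u,e)$. Applying $\alpha$ gives $\beta_{(u,\pi v)}(0,\pi''e)=(u,\pi'e)$. Hence $\pi''e=\pi'e$ and $\pi v\in\pi'e$. So $\pi$ is an automorphism of $\Gamma$, and it induces $\alpha$.
\end{proof}

\begin{theorem}\label{frucht}
Every group $G$ is the automorphism group of a biquandle whose associated quandle is trivial. If $G$ is finite, then for all sufficiently large $n$ there is such a biquandle with associated quandle $T_n$.
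\end{theorem}

\begin{proof}
Every group is the automorphism group of a connected simple graph with at least one edge, and the graph can be chosen finite if the group is finite \cite{Fru,Sab}. Let $\Gamma_G$ be such a graph for $G$. The first assertion follows from Proposition \ref{graph}.

Let $G$ be finite, and let $0\le j\le6$. Attach pendant paths of pairwise different lengths to the vertices of the complete bipartite graph $K_{2,j+2}$. An automorphism of the resulting graph preserves $K_{2,j+2}$, which is the union of all cycles. It also preserves the lengths of the paths, so it is trivial. By extending the longest path we obtain, for every large $r$, a connected graph $\Delta_{j,r}$ with $r$ vertices, $r+j$ edges and no non-trivial automorphisms. For large $r$ the graph $\Gamma_G\sqcup\Delta_{j,r}$ has automorphism group $G$, and
\[
|X(\Gamma_G\sqcup\Delta_{j,r})|=|X(\Gamma_G)|+7r+4j .
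\]
Since $4j$ runs through all residues modulo $7$, every large integer has this form.
\end{proof}

Taking the trivial group, we solve the problem posed in \cite{BNS}.

\begin{corollary}
For every sufficiently large $n$ there is a biquandle of order $n$ with no non-trivial automorphisms.
\end{corollary}

The permutations $\beta_x$ have several orbits on $X(\Gamma)$, so our construction says nothing about the transitive case.

\begin{problem}
Does Theorem \ref{frucht}, without the assertion about $n$, remain true if the permutations $\beta_x$ are required to generate a transitive group?
\end{problem}

\section{Idempotents and automorphisms of quandle rings}\label{rings}

The \emph{integral quandle ring} $\Z[Q]$ is the free abelian group on $Q$ with the bilinear extension of $*$. Its \emph{trivial idempotents} are $0$ and the elements of $Q$.

Let $A$ be a finite abelian group, and let $t$ and $s=1-t$ be automorphisms of $A$, so that $Q=\Alex(A,t)$ is latin. Identify $\Z[Q]$ additively with the group ring $R=\Z[A]$, and extend $t$ and $s$ to ring automorphisms of $R$. Then
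\begin{equation}\label{product}
u*v=t(u)\,s(v)\qquad\text{for all }u,v\in R.
\end{equation}

Let $\widehat A$ be the group of complex characters of $A$. Denote by $\mathcal F$ the space of functions $f\colon\widehat A\to\mathbb R$ such that $f(\bar\chi)=f(\chi)$ and the values of $f$ on the generators of each cyclic subgroup of $\widehat A$ add up to zero. Let $d(A,t)$ be the dimension of the space of those $f\in\mathcal F$ which satisfy
\begin{equation}\label{functional}
f(\chi)=f(\chi\circ t)+f(\chi\circ s)\qquad\text{for all }\chi\in\widehat A.
\end{equation}

\begin{theorem}\label{idem}
Let $Q=\Alex(A,t)$ be a finite latin Alexander quandle.
\begin{enumerate}
\item The non-zero idempotents of $\Z[Q]$ form a subgroup $I$ of the unit group of $\Z[A]$, and $I\cong A\times\Z^{d(A,t)}$.
\item Multiplication in $\Z[A]$ embeds $I$ in $\Aut(\Z[Q])$.
\end{enumerate}
In particular, all idempotents of $\Z[Q]$ are trivial if and only if $d(A,t)=0$. Otherwise $\Z[Q]$ has infinitely many idempotents and infinitely many automorphisms.
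\end{theorem}

\begin{proof}
(1) Let $u\ne0$ be an idempotent of $\Z[Q]$. By \eqref{product}, $u=t(u)s(u)$. The ideal $J=uR$ therefore satisfies $J\subseteq t(J)$ and $J\subseteq s(J)$. Since $t$ and $s$ have finite order, these inclusions are equalities. Hence $J=t(J)s(J)=J^2$, that is, $u=u^2r$ for some $r\in R$.

Now $ur$ is a non-zero idempotent of $R$. Its rank in the regular representation equals its trace, which is a multiple of $|A|$. So $ur=1$ and $u$ is a unit. The augmentation of $u$ is equal to its own square, so it is $1$.

Let $U$ be the group of units of $R$ with augmentation $1$. We have shown that $I$ is the kernel of the endomorphism
\[
\Phi\colon U\to U,\qquad \Phi(u)=u\,t(u)^{-1}s(u)^{-1}.
\]
By Higman's theorem \cite{Hig}, the group $U$ is finitely generated and its torsion subgroup is $A$. As $A\subseteq I$, we get $I\cong A\times\Z^d$, where $d$ is the dimension of the kernel of $\Phi$ on $U\otimes\mathbb R$.

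The ring $R$ is an order in a product of cyclotomic fields, one for each cyclic subgroup of $\widehat A$. The generators of that subgroup give the complex embeddings of the field. By Dirichlet's unit theorem, the map which sends $u$ to the function $\chi\mapsto\log|\chi(u)|$ induces an isomorphism $U\otimes\mathbb R\to\mathcal F$. It carries the kernel of $\Phi$ onto the solution space of \eqref{functional}. Thus $d=d(A,t)$.

(2) For $u\in I$ the map $v\mapsto uv$ is an additive bijection of $R$, and
\[
(uv)*(uw)=t(u)s(u)\,t(v)s(w)=u\,(v*w).
\]
Different elements of $I$ give different maps.
\end{proof}

\begin{example}
For $t=-1$ and $|A|$ odd, equation \eqref{functional} gives $f(\chi^2)=0$ for all $\chi$. For $t=s$ it gives $f=2^nf$, where $n$ is the order of $t$. In both cases $f=0$. So the conjecture of \cite{ENSS} holds for dihedral quandles of odd order and for finite commutative Alexander quandles.
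\end{example}

For quandles of prime order the number $d(A,t)$ can be read off from Dirichlet characters. Put $\zeta=e^{\pi i/3}$.

\begin{corollary}\label{prime}
Let $p$ be an odd prime and $t\in\F_p\setminus\{0,1\}$. Then $d(\Z_p,t)$ is the number of characters $\psi$ of $\F_p^\times$ such that
\[
\psi(-1)=1,\qquad\{\psi(t),\psi(1-t)\}=\{\zeta,\zeta^{-1}\}.
\]
It vanishes unless $p\equiv1\pmod{12}$. If $p\equiv1\pmod{12}$ and $p>1300$, then it is positive for some $t$.
\end{corollary}

\begin{proof}
Identify the non-trivial characters of $\Z_p$ with $\F_p^\times$. The non-trivial characters $\psi$ of $\F_p^\times$ with $\psi(-1)=1$ form a basis of $\mathcal F\otimes\mathbb C$. In this basis \eqref{functional} becomes the diagonal condition $\psi(t)+\psi(1-t)=1$. Two complex numbers of modulus $1$ have sum $1$ exactly when they are $\zeta$ and $\zeta^{-1}$. This proves the formula. Such a character has order divisible by $6$ and factors through $\F_p^\times/\{\pm1\}$, so $12$ divides $p-1$.

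Conversely, let $p\equiv1\pmod{12}$, and let $\psi$ have order $6$. Then $\psi(-1)=1$. The number of $t$ with $\psi(t)=\zeta$ and $\psi(1-t)=\zeta^{-1}$ is
\[
\frac1{36}\sum_{a,b=0}^{5}\zeta^{\,b-a}\sum_{t\ne0,1}\psi(t)^a\psi(1-t)^b .
\]
The inner sum equals $p-2$ for $a=b=0$. In the other $35$ cases it is a Jacobi sum of absolute value at most $\sqrt p$. The total is positive for $p>1300$.
\end{proof}

\begin{example}
Let $p=37$ and $t=20$. The element $2$ generates $\F_{37}^\times$, and
\[
t=-2^7,\qquad 1-t=18=-2^{-1}.
\]
The characters with $\psi(2)=\zeta^{\pm1}$ satisfy the conditions of Corollary \ref{prime}, since $\psi(-1)=\psi(2)^{18}=1$ and $\psi(t)=\psi(2)^7=\psi(2)$. The condition on $\psi(1-t)$ excludes all others. Hence the non-zero idempotents in the integral ring of the latin quandle $\Alex(\Z_{37},20)$ form a group isomorphic to $\Z_{37}\times\Z^2$. This disproves the conjecture of \cite{ENSS}.
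\end{example}

\begin{problem}
Let $Q$ be a finite latin quandle which is not an Alexander quandle. If $\Z[Q]$ has a non-trivial idempotent, must it have infinitely many?
\end{problem}

\end{document}
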